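\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newcommand\cwd{\operatorname{\bf cw}}
\newcommand\rwd{\operatorname{\bf rw}}
\newcommand\twd{\operatorname{\bf tw}}
\newcommand\rank{\operatorname{\bf rank}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ov{\overline}
\begin{document}
\title{Rank-width and Tree-width of Graphs\\ with Few Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that in every graph class of linear neighborhood complexity, the cut-rank function of an $n$-vertex graph agrees on all cuts, up to a factor $O(\log n)$, with the vertex-cut function of an efficiently computable graph with $O(n)$ edges. We deduce a randomized polynomial-time algorithm that approximates rank-width and clique-width within a factor $O(\log^{3/2}k)$, where $k$ is the optimum. This applies to dense classes, including all classes of bounded twin-width or merge-width. On every monadically dependent class the same algorithm has ratio $k^{o(1)}$.
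\end{abstract}

\section{Introduction}\label{sec:intro}

Rank-width and clique-width extend the algorithmic uses of tree-width to dense graphs. To exploit them one has to find a decomposition of small width, and this is much better understood for tree-width. Denote the three parameters of a graph $G$ by $\rwd(G)$, $\cwd(G)$ and $\twd(G)$. Feige, Hajiaghayi and Lee~\cite{FHL} showed that if $\twd(G)=k$, then a tree decomposition of width $O(k\sqrt{\log k})$ can be found in polynomial time. Their method rests on flows and vertex separators. It does not apply to rank-width, which measures a cut by the rank of a matrix.

Oum and Seymour~\cite{OS} proved that
\begin{equation}\label{eq:os}
\rwd(G)\le\cwd(G)\le 2^{\rwd(G)+1}-1,
\end{equation}
and that if $\rwd(G)=k$, then a rank-decomposition of width at most $3k+1$ can be found in time $2^{O(k)}n^{O(1)}$. This time is polynomial only for $k=O(\log n)$. Bonnet~\cite{Bonnet} has shown that all three parameters are NP-hard to approximate within any constant factor, even on cubic graphs.

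Fomin, Oum and Thilikos~\cite{FOT} found that in sparse classes the parameters are essentially the same. For graphs with no $K_r$-minor, and for several larger classes, they proved
\begin{equation}\label{eq:fot}
\rwd(G)-1\le\twd(G)=O(\rwd(G)),
\end{equation}
so that an approximation of tree-width is also one of rank-width. Their proof uses two properties of these classes. The first is now called \emph{linear neighborhood complexity}: the vertices have only $O(|S|)$ distinct neighborhoods in any set $S$. The second is the absence of a large complete bipartite subgraph.

Many dense classes have since been shown to have the first property. They include the classes of bounded twin-width~\cite{BKRTW,Prz}, the classes of bounded merge-width~\cite{BG}, and the hereditary small classes~\cite{SZZ}. The bound $|S|^{1+o(1)}$ holds in every monadically dependent class~\cite{DMMPT}. Complete graphs show that \eqref{eq:fot} fails in such classes.

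We show that the first property alone ties rank-width to tree-width, provided that we take the tree-width of another graph. This graph is sparse, it is computed without any decomposition of $G$, and it approximates all cuts of $G$ at once. Our results are listed below, with the approximation results in increasing order of generality. Here $G$ has $n$ vertices and rank-width $k\ge2$, all algorithms are randomized and run in polynomial time, and constants may depend on the class. Definitions are in Section~\ref{sec:def}.

\begin{itemize}
\item Theorems~\ref{thm:cuts} and~\ref{thm:tw}: In a class of linear neighborhood complexity, we can compute a graph $H$ with $O(n)$ edges and $V(G)\subseteq V(H)$ such that
\[
\rho_G(X)\le\kappa_H(X,V(G)\setminus X)=O\bigl((\rho_G(X)+1)\log n\bigr)
\quad\text{for all }X\subseteq V(G),
\]
where $\rho_G$ is the cut-rank and $\kappa_H$ is the size of a smallest vertex separator. Moreover,
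\[
\rwd(G)-1\le\twd(H)=O(\rwd(G)\log n).
\]
\item Theorem~\ref{thm:linear}: In such a class, we can find a rank-decomposition and a clique-width expression of width
\[
O(k\log^{3/2}k).
\]
\item Theorem~\ref{thm:dependent}: In a monadically dependent class, for every $\varepsilon>0$, we can find both with width
\[
O(k^{1+\varepsilon}).
\]
\item Theorem~\ref{thm:general}: For every graph, we can find a rank-decomposition of width
\[
O\bigl(c^2\log(2c)\cdot k\log^{3/2}(2ck)\bigr),
\]
where $c$ is least such that the vertices have at most $c|S|$ distinct neighborhoods in every set $S$ with $1\le|S|\le5k$.
\end{itemize}

To our knowledge, no polylogarithmic approximation of rank-width or clique-width was known for graphs of bounded twin-width. By~\cite{Bonnet}, the ratio in Theorem~\ref{thm:linear} cannot be made constant unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

Sparse descriptions of dense graphs are not new. Kwon and Oum~\cite{KO} represent $G$ as a pivot-minor of a graph of tree-width at most $2\rwd(G)$, but they start from an optimal rank-decomposition. Dreier, Gajarsk\'y and Pilipczuk~\cite{DGP} compute sparse preimages of graphs from certain monadically stable classes. Sparse encodings have also been used to speed up shortest-path algorithms; see~\cite{BGKM}. Our construction merges near-twins that are found by sampling, as Dreier and Kuske~\cite{DK} do to compute Welzl orders, and we bound the sampling error by an argument of Haussler~\cite{Haussler}. The new point is that an encoding can be chosen that does not overestimate any cut by much. To remove the dependence on $n$, we adapt to cut-rank the representative-set method of Kratsch and Wahlstr\"om~\cite{KW}.

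\section{Definitions}\label{sec:def}

Graphs are finite and simple, and logarithms have base $2$. Throughout, $G$ is a graph on a set $V$ of $n\ge2$ vertices, and $A$ is its adjacency matrix over $\mathrm{GF}(2)$. We write $M[I,J]$ for the submatrix of $M$ with rows $I$ and columns $J$, and $\ov X$ for $V\setminus X$. A set is \emph{split} by $X$ if it meets both $X$ and $\ov X$. ``With high probability'' means with probability at least $1-1/n$.

\paragraph{Rank-width.}
The \emph{cut-rank} of $X\subseteq V$ is $\rho_G(X)=\rank A[X,\ov X]$. We omit the subscript when the graph is $G$. This function is symmetric and submodular~\cite{OS}. A \emph{decomposition} of a finite set is a tree with all degrees $1$ or $3$ whose leaves are the elements of the set. Each edge of the tree \emph{displays} a bipartition of the set. A decomposition of $V$ is a \emph{rank-decomposition} of $G$, and its \emph{width} is the largest cut-rank of a displayed set. The least possible width is $\rwd(G)$. Tree-width, clique-width and $k$-expressions are as in~\cite{FOT}.

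\paragraph{Separators.}
A set $Z$ of vertices of a graph $H$ \emph{separates} $X$ from $Y$ if it meets every path from $X$ to $Y$, possibly at an end. The least size of such a set is $\kappa_H(X,Y)$. For $W\subseteq V(H)$, an \emph{$a$-separator of $W$} is a set $Z$ such that no component of $H-Z$ has more than $a|W|$ vertices of $W$.

\paragraph{Neighborhood complexity.}
The \emph{trace} of a vertex $v$ on $S\subseteq V$ is $N_G(v)\cap S$. Let $\pi(m)$ be the largest number of distinct traces of vertices of $G$ on a set of at most $m$ vertices. We put
\[
c_m(G)=\max_{1\le j\le m}\frac{\pi(j)}{j},\qquad c(G)=c_n(G).
\]
Then $1\le c(G)\le n$, and $c(G)$ does not increase when we pass to an induced subgraph. The function $\lambda_G$ of~\cite{FOT} counts only the traces of vertices outside $S$, so $\lambda_G(m)\le\pi(m)\le\lambda_G(m)+m$.

A class has \emph{linear neighborhood complexity} if $c(G)$ is bounded on it. It is \emph{monadically dependent} if no first-order transduction produces all graphs from it. We use the latter notion only through Proposition~\ref{prop:dmmpt}.

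\section{Cut-rank and traces}\label{sec:traces}

By taking a column basis of $A[X,S]$ we obtain the following fact.
\begin{enumerate}[($*$)]
\item If $S\subseteq\ov X$, then there is $B\subseteq S$ with $|B|\le\rho(X)$ such that, for vertices of $X$, the trace on $B$ determines the trace on $S$.
\end{enumerate}
The next lemma is the key observation. If we group vertices by their traces on any set whatsoever, then a cut of small rank splits few groups.

\begin{LEM}\label{lem:split}
For all $S,X\subseteq V$, at most $\pi(2\rho(X))$ subsets of $S$ are the trace both of a vertex of $X$ and of a vertex of $\ov X$.
\end{LEM}
\begin{proof}
Apply ($*$) to $X$ and $S\setminus X$ to obtain $B_1$, and to $\ov X$ and $S\cap X$ to obtain $B_2$. Consider two subsets as in the statement that agree on $B_1\cup B_2$. As traces of vertices of $X$, they agree on $S\setminus X$. As traces of vertices of $\ov X$, they agree on $S\cap X$. Hence they are equal, and there are at most $\pi(|B_1\cup B_2|)$ such subsets.
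\end{proof}

The value of $c(G)$ is governed by sets whose size is comparable to the rank-width.

\begin{LEM}\label{lem:local}
If $k\ge1$ and $\rwd(G)\le k$, then $c(G)\le5c_{5k}(G)$.
\end{LEM}
\begin{proof}
Let $t(S)$ be the number of traces on $S$. It suffices to show that
\[
t(S)\le\pi(5k)\max\{1,|S|/k\}.
\]
We use induction on $|S|$; the case $|S|<2k$ is clear. Otherwise, root a rank-decomposition of width at most $k$ at a new node subdividing an edge. Take a lowest node with at least $2k$ elements of $S$ below it, and let $U$ be the set of all leaves below it. Then $2k\le|S\cap U|<4k$ and $\rho(U)\le k$.

By ($*$), the trace on $S$ of a vertex of $U$ is determined by its trace on $S\cap U$ and on at most $k$ further vertices. So $U$ contributes at most $\pi(5k)$ traces. The trace on $S$ of a vertex of $\ov U$ is determined by its trace on a set $S'$ consisting of $S\setminus U$ and at most $k$ further vertices. Since $|S'|\le|S|-k$, we get $t(S)\le\pi(5k)+t(S')\le\pi(5k)|S|/k$.
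\end{proof}

\begin{LEM}\label{lem:cw}
A rank-decomposition of $G$ of width at most $w\ge1$ can be turned in polynomial time into an expression for $G$ with at most $2c(G)w+1$ labels.
\end{LEM}
\begin{proof}
If $A[X,\ov X]$ has at most $b$ distinct rows for every displayed set $X$, then the construction in \cite[Lemma 2]{FOT}, which goes back to~\cite{OS}, gives a $(2b+1)$-expression in polynomial time. By ($*$) we may take $b=\pi(w)$.
\end{proof}

\section{A sparse graph with the same cuts}\label{sec:sparse}

In this section and the next, an integer $c$ with $c(G)\le c\le n$ is given with $G$. We set
\[
d=2\lceil\log c\rceil+1,\qquad r=64cd.
\]
If all subsets of a $j$-element set are traces, then $2^j\le cj\le c\,2^{(j+1)/2}$ or $j=0$. So the neighborhoods of $G$ form a family of VC-dimension at most $d$.

Our plan is to halve the sets of rows and columns of $A$ repeatedly and to record the errors. For $R,Q\subseteq V$, a \emph{reduction of $R$ over $Q$} is a map $f:R\to R$ with the following properties.
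\begin{enumerate}[(R1)]
\item $|f(R)|\le|R|/2$.
\item For each $u\in R$, the traces of $u$ and $f(u)$ on $Q$ differ in at most $r$ elements.
\item There is a set $S$ such that $u$ and $f(u)$ have the same trace on $S$ for each $u\in R$, and the vertices $p$ with $f^{-1}(p)\not\subseteq\{p\}$ have pairwise distinct traces on $S$.
\end{enumerate}

\begin{PROP}[Haussler, Littlestone and Warmuth~\cite{HLW}]\label{prop:hlw}
A subset $\mathcal F$ of $\{0,1\}^m$ of VC-dimension at most $d$ spans at most $d|\mathcal F|$ edges of the hypercube.
\end{PROP}

\begin{LEM}\label{lem:reduction}
If $Q\ne\emptyset$ and $|R|\ge\max\{|Q|,4\}$, then a reduction of $R$ over $Q$ can be found in expected polynomial time.
\end{LEM}
\begin{proof}
Let $s=\lfloor|R|/(4c)\rfloor$. Choose $y_1,\dots,y_{s+1}\in Q$ uniformly and independently, and partition $R$ according to the traces on $S=\{y_1,\dots,y_s\}$. There are at most $\max\{1,cs\}\le|R|/4$ classes. Choose $u$ uniformly from $R$ and $u'$ uniformly from the class of $u$. Let $q$ be the probability that exactly one of $u,u'$ is adjacent to $y_{s+1}$. We claim that $q\le 2d/(s+1)$.

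Fix $y_1,\dots,y_{s+1}$. For $a\in\{0,1\}^{s+1}$, let $\mu(a)$ be the fraction of $R$ whose adjacencies to these vertices are given by $a$. Suppose that we hold back $y_j$ in place of $y_{s+1}$. Then the probability in question is the sum of
\[
\frac{2\mu(a)\mu(b)}{\mu(a)+\mu(b)}\le2\min\{\mu(a),\mu(b)\}
\]
over the hypercube edges $ab$ in direction $j$ within the support of $\mu$. By Proposition~\ref{prop:hlw}, the sum over the edges in all directions satisfies
\[
\sum_{ab}\min\{\mu(a),\mu(b)\}\le\int_0^1 d\,|\{a:\mu(a)>\theta\}|\,\mathrm d\theta=d.
\]
The claim follows because the $s+1$ directions play the same role.

Let $\dist(u,u')$ be the number of elements in which the traces of $u$ and $u'$ on $Q$ differ. In each class $K$ choose $p_K$ minimizing $\sum_{u\in K}\dist(u,p_K)$, and put $\delta(u)=\dist(u,p_K)$ for $u\in K$. A minimum is at most an average, so
\[
\mathbb E\sum_{u\in R}\delta(u)\le q|R||Q|\le 8cd|R|.
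\]
We resample until $\sum_u\delta(u)\le16cd|R|$; each trial succeeds with probability at least $1/2$. Then at most $|R|/4$ vertices have $\delta(u)>r$. Let $f$ fix these vertices and map every other $u\in K$ to $p_K$. This map satisfies (R1)--(R3).
\end{proof}

We now construct $H$. Let $R_0=Q_0=V$. While $\max\{|R_i|,|Q_i|\}\ge4$, we define maps $f_i$ on $R_i$ and $g_i$ on $Q_i$ as follows. If $|R_i|\ge|Q_i|$, then $f_i$ is a reduction of $R_i$ over $Q_i$ and $g_i$ is the identity. Otherwise $g_i$ is a reduction of $Q_i$ over $R_i$ and $f_i$ is the identity. We put $R_{i+1}=f_i(R_i)$ and $Q_{i+1}=g_i(Q_i)$. The process ends after $L\le2\log n$ rounds. Each round removes at least a quarter of $|R_i|+|Q_i|$, so $\sum_{i=0}^L(|R_i|+|Q_i|)\le8n$.

For $u\in R_i$ and $y\in Q_i$, define
\[
E_i[u,y]=A[u,y]+A[f_i(u),g_i(y)]\quad(i<L),\qquad E_L[u,y]=A[u,y].
\]
Let $D$ be the acyclic digraph with nodes $a_i(u)$ for $u\in R_i$ and $b_i(y)$ for $y\in Q_i$, where $0\le i\le L$, and with arcs
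\[
a_i(u)\to a_{i+1}(f_i(u)),\qquad b_{i+1}(g_i(y))\to b_i(y),\qquad a_i(u)\to b_i(y)\ \text{ if }E_i[u,y]=1.
\]
We call these the arcs \emph{of round $i$}. The graph $H$ is the simple graph underlying $D$ after $a_0(v)$ and $b_0(v)$ are identified with $v$, for each $v\in V$. It has at most $8n$ vertices, and $O(rn)$ edges by (R2). Define $\varphi:V(H)\to V$ by $\varphi(a_i(v))=\varphi(b_i(v))=v$. Note that $|\varphi^{-1}(v)|\le2L+1$.

\begin{LEM}\label{lem:lower}
Let $Z\subseteq V(H)$.
\begin{enumerate}[(i)]
\item There is a $V\times V$ binary matrix $A'$ of rank at most $2|Z|$ such that $A'[u,y]=A[u,y]$ whenever $u\ne y$ and $Z$ separates $u$ from $y$.
\item If $Z$ separates $X\subseteq V$ from $\ov X$, then $\rho(X)\le|Z|$.
\end{enumerate}
\end{LEM}
\begin{proof}
For $u,y\in V$, let $u_i\in R_i$ and $y_i\in Q_i$ be their successive images under the maps $f_j$ and $g_j$. There is one directed path from $a_0(u)$ to $b_0(y)$ for each $i$ with $E_i[u_i,y_i]=1$, and there is no other. The sum $\sum_iE_i[u_i,y_i]$ telescopes to $A[u,y]$. Thus $A$ counts these paths modulo $2$.

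Let $Z'$ be a set of nodes of $D$, and let $A'$ count, modulo $2$, only the paths that meet $Z'$. Cutting each path at its first node in $Z'$ writes $A'$ as the product of a $V\times Z'$ matrix and a $Z'\times V$ matrix. Hence $\rank A'\le|Z'|$.

For (i), obtain $Z'$ from $Z$ by replacing each $v\in Z\cap V$ with both $a_0(v)$ and $b_0(v)$. For (ii), replace $v$ with $a_0(v)$ if $v\in X$ and with $b_0(v)$ otherwise. The nodes $a_0(v)$ are sources and the nodes $b_0(v)$ are sinks. So $Z'$ still meets every path counted by $A[X,\ov X]$.
\end{proof}

For $X\subseteq V$, an edge of $H$ \emph{crosses} $X$ if exactly one of its ends lies in $\varphi^{-1}(X)$. Let $\tau_H(X)$ be the least number of vertices covering all edges that cross $X$. Clearly $\kappa_H(X,\ov X)\le\tau_H(X)$.

\begin{LEM}\label{lem:upper}
If $\rho(X)=k$, then $\tau_H(X)\le L(r+1)(\pi(2k)+2k)+3$.
\end{LEM}
\begin{proof}
Three vertices cover the arcs of round $L$. Consider a round $i<L$. Since $A$ is symmetric, we may assume that $g_i$ is the identity. Let $P$ be the set of vertices $f_i(u)$ such that $u$ and $f_i(u)$ lie on different sides of the cut. By (R3) and Lemma~\ref{lem:split}, $|P|\le\pi(2k)$. The nodes $a_{i+1}(p)$ with $p\in P$ cover the crossing arcs of the first kind. No arc of the second kind crosses $X$.

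The crossing arcs of the third kind correspond to the nonzero entries of
\[
M=E_i[R_i\cap X,\,Q_i\setminus X]\quad\text{and}\quad M'=E_i[R_i\setminus X,\,Q_i\cap X].
\]
Each row of $M$ is a sum of two rows of $A[X\cup P,\,Q_i\setminus X]$. Hence $\rank M\le k+|P\setminus X|$, and similarly $\rank M'\le k+|P\cap X|$. Every row of these matrices has at most $r$ nonzero entries, and every nonzero column is nonzero in some row of a given row basis. So $M$ and $M'$ together have at most $r(2k+|P|)$ nonzero columns $y$. The corresponding nodes $b_i(y)$ cover the remaining crossing arcs of round $i$.
\end{proof}

Since $\pi(2k)\le2ck+1$, we have proved the following.

\begin{THM}\label{thm:cuts}
Given $G$ and $c\ge c(G)$, we can compute in expected polynomial time a graph $H$ with $V\subseteq V(H)$, at most $8n$ vertices and $O(c\log(2c)\,n)$ edges such that, for all $X\subseteq V$,
\[
\rho(X)\le\kappa_H(X,\ov X)\le\tau_H(X)=O\bigl(c^2\log(2c)\,(\rho(X)+1)\log n\bigr).
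\]
\end{THM}

This yields a dense counterpart of \eqref{eq:fot}.

\begin{THM}\label{thm:tw}
If $G$ has an edge, then the graph $H$ of Theorem~\ref{thm:cuts} satisfies
\[
\rwd(G)-1\le\twd(H)=O\bigl(c^2\log(2c)\,\rwd(G)\log n\bigr).
\]
\end{THM}
\begin{proof}
Take an optimal tree decomposition of $H$. For each $v\in V$, attach a new leaf with bag $\{v\}$ to a node whose bag contains $v$, and make the tree subcubic by duplicating bags. The subtree spanned by the new leaves gives a decomposition of $V$. Every displayed set is separated from its complement by a bag, so Lemma~\ref{lem:lower}(ii) gives the first inequality.

Conversely, take an optimal rank-decomposition of $G$ and replace each leaf $v$ with a binary tree on $\varphi^{-1}(v)$. This gives a decomposition of $V(H)$. By Theorem~\ref{thm:cuts} and $|\varphi^{-1}(v)|\le2L+1$, no displayed bipartition is crossed by a matching of more than $m=O(c^2\log(2c)\rwd(G)\log n)$ edges. Vatshelle~\cite{Vatshelle} proved that a graph with such a decomposition has tree-width at most $3m-1$.
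\end{proof}

\section{Graphs with terminals}\label{sec:terminals}

To build a decomposition we only need to separate a small set of vertices at a time. In this section we show that the loss then depends mainly on the size of that set.

Fix $W\subseteq V$ with $w=|W|\ge2$, and let $U=V\setminus W$. For $Y\subseteq W$ put
\[
\rho^W(Y)=\min\{\rho(X):X\cap W=Y\}.
\]
Taking $X=Y$ shows that $\rho^W(Y)\le w$. Given a partition $\mathcal P$ of $U$, a \emph{solution for $Y$} is a set $X$ with $\rho(X)=\rho^W(Y)$ that is the union of $Y$ and some parts of $\mathcal P$. We call $\mathcal P$ \emph{safe} if every $Y\subseteq W$ has a solution. The partition into singletons is safe. By submodularity, the union of two solutions for $Y$ is a solution for $Y$.

We will merge parts while keeping the partition safe. There are $2^w$ sets $Y$, and we treat them all at once by linear algebra.

\begin{PROP}[see Murota {\cite[Section 4.2]{Murota}}]\label{prop:mixed}
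Let $M=M_0+\Delta$ be a matrix with row set $R$ and column set $Q$. Suppose that $M_0$ has entries in a field and that the nonzero entries of $\Delta$ are distinct indeterminates. Then
\[
\rank M=\min\bigl\{\rank M_0[I,J]+|R\setminus I|+|Q\setminus J|:\ I\subseteq R,\ J\subseteq Q,\ \Delta[I,J]=0\bigr\}.
\]
\end{PROP}

\begin{LEM}\label{lem:vectors}
Let $\mathcal P$ be safe. There are a field $\mathbb F$, vectors $x_P,y_P\in\mathbb F^W$ for $P\in\mathcal P$, and sets $\mathcal A_Y,\mathcal B_Y\subseteq\mathbb F^W$ for $Y\subseteq W$, such that
\begin{enumerate}[(i)]
\item all solutions for $Y$ contain $P$ if and only if $\alpha\cdot x_P\ne0$ for some $\alpha\in\mathcal A_Y$;
\item no solution for $Y$ contains $P$ if and only if $\beta\cdot y_P\ne0$ for some $\beta\in\mathcal B_Y$.
\end{enumerate}
Linear independence of tensors $x_P\otimes y_{P'}$ can be tested in randomized polynomial time with exponentially small error.
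\end{LEM}
\begin{proof}
Let $\Delta$ be the $V\times V$ matrix with distinct indeterminates in the blocks $P\times P$, for $P\in\mathcal P$, and zeros elsewhere. Let $\mathbb F_0$ be the field that they generate over $\mathrm{GF}(2)$. The matrix $N=(A+\Delta)[U,U]$ is invertible because its diagonal entries involve distinct indeterminates. Let $x_u$ be column $u$ of $A[W,U]N^{-1}$, and let $y_u$ be row $u$ of $N^{-1}A[U,W]$. Obtain $\mathbb F$ by adjoining new indeterminates $\xi_u$ for $u\in U$, and put
\[
x_P=\sum_{u\in P}\xi_ux_u,\qquad y_P=\sum_{u\in P}\xi_uy_u.
\]
The entries are rational functions of polynomially bounded degree that we can evaluate efficiently. So we can test independence by substituting random elements of a large field of characteristic $2$.

Fix $Y$, and let $M=(A+\Delta)[Y\cup U,\,(W\setminus Y)\cup U]$. We apply Proposition~\ref{prop:mixed} to $M$. If $X$ is the union of $Y$ and some parts, then the pair $(X,\ov X)$ is admissible and has value $\rho(X)+|U|$. Conversely, given an admissible pair $(I,J)$, let $X_I$ be the union of $Y$ and the parts that meet $I$. Then $I\subseteq X_I$ and $J\subseteq\ov{X_I}$. Enlarging $I$ or $J$ does not increase the value. Therefore
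\begin{equation}\label{eq:rank}
\rank M=\rho^W(Y)+|U|,
\end{equation}
and $X_I$ is a solution whenever $(I,J)$ attains the minimum.

We claim that some solution avoids $P$ if and only if the left kernel of $M$ vanishes on $P$. If $X$ is a solution, then the rows of $M$ indexed by $X$ have rank at most $\rho(X)+|U\cap X|$. By \eqref{eq:rank}, the other $|U\setminus X|$ rows are independent modulo these. So the left kernel vanishes on $U\setminus X$. Conversely, if it vanishes on $P$, then deleting the rows of $P$ lowers the rank by $|P|$. Proposition~\ref{prop:mixed}, applied to the smaller matrix, then gives a pair $(I,J)$ with $I\cap P=\emptyset$ that attains the minimum for $M$. The solution $X_I$ avoids $P$. This proves the claim.

Write a left kernel vector of $M$ over $\mathbb F_0$ as $(\alpha,\gamma)$, with $\alpha$ indexed by $Y$ and $\gamma$ by $U$. Extend $\alpha$ to $W$ by zeros, and let $\mathcal A_Y$ be the set of vectors $\alpha$ so obtained. The columns in $U$ give $\gamma N=\alpha A[W,U]$, that is, $\gamma_u=\alpha\cdot x_u$. Thus $\alpha\cdot x_P=\sum_{u\in P}\xi_u\gamma_u$, which is zero exactly when $\gamma$ vanishes on $P$. This proves (i). The proof of (ii) is the same with rows and columns exchanged.
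\end{proof}

\begin{LEM}\label{lem:safe}
With high probability and in polynomial time, we can find a safe partition $\mathcal P$ and a binary matrix $A'$ of rank $(cw\log n)^{O(1)}$ with the following property. If $u$ and $y$ lie in different parts of $\mathcal P^+=\mathcal P\cup\{\{v\}:v\in W\}$, then $A'[u,y]=A[u,y]$.
\end{LEM}
\begin{proof}
Compute the graph $H$ of Theorem~\ref{thm:cuts}. Choose an integer $t=O(c^2\log(2c)\,w\log n)$ such that $\tau_H(X)\le t$ whenever $\rho(X)\le w$. We start with the partition into singletons and repeat the following step, recomputing the vectors of Lemma~\ref{lem:vectors} each time.

Call an oriented edge $pq$ of $H$ \emph{active} if $\varphi(p)$ and $\varphi(q)$ lie in distinct parts $P$ and $P'$ of $\mathcal P$. Its \emph{tensor} is $x_P\otimes y_{P'}$. Greedily choose matchings $M_1,\dots,M_{t+1}$ of active edges, where $M_j$ is inclusion-maximal subject to avoiding the ends of the earlier matchings and having linearly independent tensors. Then $|M_j|\le w^2$. If some active edge avoids the ends of all these matchings, we merge its two parts $P$ and $P'$. Otherwise we stop.

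We claim that merging preserves safety. If not, then for some $Y$ every solution contains exactly one of $P$ and $P'$. Solutions are closed under union, so it is always the same one. By reversing the edge if necessary, we may assume that it is $P$. Lemma~\ref{lem:vectors} gives $\alpha\in\mathcal A_Y$ and $\beta\in\mathcal B_Y$ such that the linear form $\alpha\otimes\beta$ is nonzero on $x_P\otimes y_{P'}$. By maximality, this tensor is spanned by the tensors of $M_j$, for every $j$. So each $M_j$ has an edge on whose tensor $\alpha\otimes\beta$ is nonzero. Let $X$ be a solution for $Y$. By Lemma~\ref{lem:vectors}, each of these edges crosses $X$. They are $t+1$ disjoint edges, while $\tau_H(X)\le t$. This contradiction proves the claim.

When we stop, let $Z$ consist of $\varphi^{-1}(W)$ and the ends of the matchings. Then
\[
|Z|\le(2L+1)w+2(t+1)w^2.
\]
The graph $H-Z$ has no active edge, so $Z$ separates any two vertices in different parts of $\mathcal P^+$. Lemma~\ref{lem:lower}(i) provides $A'$, which we compute by counting paths in $D$.
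\end{proof}

The partition may still have many parts. The next lemma shows that they interact through few types of vertices.

\begin{LEM}\label{lem:types}
Let $\mathcal P^+$ and $A'$ be as in Lemma~\ref{lem:safe}, and let $z=\rank A'$. We can find in polynomial time a set $S$ of at most $3z+3z^2$ vertices with the following property. If $u$ and $u'$ have the same trace on $S$, and the part of $\mathcal P^+$ containing $y$ contains neither of them, then $A[u,y]=A[u',y]$.
\end{LEM}
\begin{proof}
For $j=1,2,3$, let $S_j$ index a basis of those columns of $A'$ whose parts meet no $S_i$ with $i<j$. No part meets two of these sets. For each of the at most $3z$ parts $P$ that meet one of them, let $S_P\subseteq P$ index a basis of the columns in $P$. Let $S$ be the union of all sets $S_j$ and $S_P$.

Let $u,u',y$ be as in the statement, with $y\in P$. If $S_P$ is defined, put $S'=S_P$. Otherwise let $S'$ be one of $S_1,S_2,S_3$ that avoids the parts of $u$ and $u'$. In both cases column $y$ of $A'$ is spanned by the columns in $S'$, and $A'$ agrees with $A$ on $\{u,u'\}\times(S'\cup\{y\})$. Rows $u$ and $u'$ agree on $S'$, and therefore at $y$.
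\end{proof}

\begin{THM}\label{thm:terminal}
Given $G$, $c\ge c(G)$ and $W$, we can compute, with high probability and in polynomial time, a graph $F$ with $W\subseteq V(F)$ and $(cw\log n)^{O(1)}$ vertices such that, for all $Y\subseteq W$,
\begin{enumerate}[(i)]
\item $\kappa_F(Y,W\setminus Y)=O\bigl(c^2\log(2c)\,(\rho^W(Y)+1)\log(cw\log n)\bigr)$;
\item from any $Z$ separating $Y$ from $W\setminus Y$ in $F$, we can find in polynomial time a set $X\subseteq V$ with $X\cap W=Y$ and $\rho(X)\le3|Z|$.
\end{enumerate}
\end{THM}
\begin{proof}
Take $\mathcal P$ and $S$ from Lemmas~\ref{lem:safe} and~\ref{lem:types}. Divide $U$ into \emph{classes} according to the traces on $S$, and let each vertex of $W$ form a class by itself. Let $B$ contain one representative of each class. Then $W\subseteq B$ and $|B|\le w+\pi(|S|)=(cw\log n)^{O(1)}$.

Apply Theorem~\ref{thm:cuts} to the induced subgraph $G[B]$ to obtain a graph $H_B$. We form $F$ from $H_B$ by joining two vertices of $B$ whenever some part of $\mathcal P$ meets both of their classes.

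For (i), let $X$ be a solution for $Y$. By Lemma~\ref{lem:split}, it splits at most $\pi(2\rho(X))$ classes. Delete their representatives, together with $\tau_{H_B}(X\cap B)$ vertices that cover the edges of $H_B$ crossing $X\cap B$. Two classes that are not split and meet a common part lie on the same side of the cut. So no crossing edge of $F$ remains, and the deleted vertices separate $Y$ from $W\setminus Y$. The bound follows from Theorem~\ref{thm:cuts}.

For (ii), let $C$ be the set of vertices reachable from $Y\setminus Z$ in $F-Z$. Let $X$ be the union of $Y$ and all parts of $\mathcal P$ that meet a class with representative in $C$. Consider $p\in B\setminus Z$. If $p\in C$, then its class lies in $X$. If $p\notin C$, then its class avoids $X$, because of the edges added to $H_B$. Hence $X$ splits at most $|Z|$ classes. Moreover $Z$ separates $X\cap B$ from $B\setminus X$ in $H_B$, so $\rho_{G[B]}(X\cap B)\le|Z|$.

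Since $X$ is a union of parts of $\mathcal P^+$, Lemma~\ref{lem:types} shows that rows of $A[X,\ov X]$ from the same class are equal, and so are columns from the same class. Thus, up to repeated rows and columns, $A[X,\ov X]$ arises from $A[X\cap B,B\setminus X]$ by adding at most one row and one column for each split class. It follows that $\rho(X)\le3|Z|$.
\end{proof}

\section{Approximating rank-width and clique-width}\label{sec:approx}

We can now apply to cut-rank an algorithm designed for vertex separators.

\begin{PROP}[Feige, Hajiaghayi and Lee~\cite{FHL}]\label{prop:fhl}
Let $F$ be a graph on $N\ge2$ vertices and let $W\subseteq V(F)$. If $W$ has a $\frac23$-separator of size $s$, then a $\frac34$-separator of $W$ of size $O(s\sqrt{\log N})$ can be found in randomized polynomial time.
\end{PROP}

The recursion below is the standard one of Robertson and Seymour~\cite{RS}, which Oum and Seymour~\cite{OS} adapted to rank-width.

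\begin{THM}\label{thm:general}
There is a randomized polynomial-time algorithm with the following property. Let $G$ be any graph with an edge, let $k=\rwd(G)$, and let $c=c_{5k}(G)$. Given only $G$, the algorithm finds with high probability a rank-decomposition of width
\[
O\bigl(c^2\log(2c)\cdot k\log^{3/2}(2ck)\bigr)
\]
and an expression for $G$ with $O\bigl(c^3\log(2c)\cdot k\log^{3/2}(2ck)\bigr)$ labels.
\end{THM}
\begin{proof}
By Lemma~\ref{lem:local} we may replace $c$ with $\lceil c(G)\rceil$, and by Lemma~\ref{lem:cw} it suffices to find the rank-decomposition. We may assume that $c$ and $k$ are known. Indeed, we try all pairs in $\{1,\dots,n\}^2$, abandon any run that fails or exceeds a fixed polynomial time bound, and return the best decomposition found. If $k\le\log n$, then the algorithm of~\cite{OS} gives width at most $3k+1$ in polynomial time. So let $k>\log n$. Put
\[
\ell=\log(2ck),\qquad w=\bigl\lceil Kc^2\log(2c)\,k\ell^{3/2}\bigr\rceil,
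\]
where $K\ge2$ is an absolute constant chosen below. Then $\log(cw\log n)=O(\ell\log K)$.

We show how to divide any $V'\subseteq V$ with $|V'|\ge2$ and $\rho(V')\le w$ into two nonempty sets of cut-rank at most $w$. Doing so recursively, starting from $V$, gives a rank-decomposition of width at most $w$. There are $n-1$ steps, and the failure probability of each can be made exponentially small by repetition, because its result can be checked.

If $\rho(V')<w$, we split off any one vertex. Otherwise let $W\subseteq\ov{V'}$ be a column basis of $A[V',\ov{V'}]$, so that $|W|=w$. Compute the graph $F$ of Theorem~\ref{thm:terminal}. Some edge of an optimal rank-decomposition has at most $2w/3$ elements of $W$ on each side. By Theorem~\ref{thm:terminal}(i), $W$ therefore has a $\frac23$-separator in $F$ of size $O(c^2\log(2c)\,k\ell\log K)$. Proposition~\ref{prop:fhl} finds a $\frac34$-separator $Z$ of $W$ with
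\[
|Z|=O\bigl(c^2\log(2c)\,k(\ell\log K)^{3/2}\bigr).
\]
The implied constant does not depend on $K$, so we may fix $K$ such that $|Z|<w/12$.

The components of $F-Z$ and the single vertices of $W\cap Z$ partition $W$ into sets of size at most $3w/4$. Some union $Y$ of these sets has $w/4\le|Y|\le3w/4$: take a single set of size at least $w/4$ if there is one, and otherwise add sets one at a time. Since $Z$ separates $Y$ from $W\setminus Y$, Theorem~\ref{thm:terminal}(ii) gives $X$ with $X\cap W=Y$ and $\rho(X)<w/4$. By the choice of $W$,
\[
\rho(V'\cap X)=\rank A[V'\cap X,\,(V'\setminus X)\cup W]\le\rho(X)+|Y|<w.
\]
In the same way $\rho(V'\setminus X)<w$. As $\rho(V')=w$, neither of the two sets equals $V'$, and so both are nonempty.
\end{proof}

Since $\rwd(G)\le\cwd(G)$ by \eqref{eq:os}, bounds in terms of $k$ give approximation ratios for both parameters. The case of bounded $c$ reads as follows.

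\begin{THM}\label{thm:linear}
On every class of linear neighborhood complexity, the algorithm of Theorem~\ref{thm:general} finds a rank-decomposition of width $O(k\log^{3/2}(2k))$ and an expression with $O(k\log^{3/2}(2k))$ labels. In particular, this holds on every class of bounded twin-width or bounded merge-width.
\end{THM}

For the most general classes we use a recent theorem on neighborhood complexity.

\begin{PROP}[Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk~\cite{DMMPT}]\label{prop:dmmpt}
For every monadically dependent class and every $\delta>0$, there is $C$ such that all graphs in the class satisfy $\pi(m)\le Cm^{1+\delta}$ for all $m\ge1$.
\end{PROP}

\begin{THM}\label{thm:dependent}
On every monadically dependent class, and for every $\varepsilon>0$, the algorithm of Theorem~\ref{thm:general} finds a rank-decomposition of width $O(k^{1+\varepsilon})$ and an expression with $O(k^{1+\varepsilon})$ labels.
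\end{THM}
\begin{proof}
Proposition~\ref{prop:dmmpt} with $\delta=\varepsilon/4$ gives $c_{5k}(G)=O(k^{\varepsilon/4})$.
\end{proof}

\section{Conclusions}

In classes of linear neighborhood complexity, rank-width and clique-width can be approximated within a ratio that exceeds the ratio of~\cite{FHL} for tree-width by only a factor $O(\log k)$. Theorem~\ref{thm:cuts} holds for every cut, so it also reduces other problems about cut-rank, such as finding a balanced cut of small rank, to problems about vertex separators.

Our results have two limitations. Unlike \eqref{eq:fot}, Theorems~\ref{thm:cuts} and~\ref{thm:tw} lose a factor $\log n$. We do not know whether another choice of $H$ would lose only a constant; that would lower the ratio in Theorem~\ref{thm:linear} to $O(\sqrt{\log k})$. Also, $c_{5k}(G)$ can be exponential in $k$, and Theorem~\ref{thm:general} is then weak. We leave open whether rank-width has a polylogarithmic approximation on all graphs.

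\end{document}
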